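\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Piecewise deterministic simulated annealing:\\ sharp results in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The velocity jump process known as the bouncy particle sampler is studied at low temperature, on the torus or the Euclidean space of any dimension $d\geq 2$. For a Morse potential, an Eyring--Kramers formula with explicit prefactor is proven for the exit time of a well. Simulated annealing with an arbitrary non-increasing temperature is shown to succeed if and only if $\int^\infty \eps_t^{-1/2}e^{-E^*/\eps_t}dt=\infty$, where $E^*$ is the critical depth. Both statements were known in dimension one only. For smooth potentials with degenerate critical points, $E^*$ is still the threshold for logarithmic schedules.
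\end{abstract}

\section{Introduction and main results}

\subsection{Simulated annealing}

Simulated annealing looks for the global minima of a potential $U$ by running a Markov process that samples the Gibbs law, proportional to $e^{-U/\eps}$, while the temperature $\eps=\eps_t$ is lowered to zero. The basic question is how fast one may cool. On a finite space Hajek \cite{Hajek} gave the complete answer: a non-increasing schedule succeeds if and only if $\sum_t e^{-E^*/\eps_t}=\infty$, where $E^*$ is the depth of the deepest non-global minimum. For diffusions with $\eps_t=\theta/\ln t$, the threshold value of $\theta$ is known in the reversible case \cite{HKS,FT} and in the kinetic one \cite{JM}. At the threshold, Wang and Zhu \cite{WZ} recently gave an integral test for the crossings of a reversible diffusion between two global wells, for a parametric family of schedules.

In \cite{Mon}, Monmarch\'e replaced the diffusion by a piecewise deterministic process. In dimension one he proved an Eyring--Kramers formula and a criterion of Hajek's type. On the torus $\T^d$ he showed that annealing succeeds if $\partial_t(1/\eps_t)\leq 1/((\theta+\eta)t)$ for some $\eta>0$, with $\theta$ of order $\sqrt d\,\|\n U\|_\infty$, and he conjectured that $\theta$ can be lowered to $E^*$.

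The multidimensional process, which also appears in \cite{PdW}, is now called the bouncy particle sampler \cite{BVD}. Durmus, Guillin and Monmarch\'e \cite{DGM} extended the sufficient condition to $\R^d$ under growth assumptions, still with a constant produced by a coupling. At fixed temperature, $L^2$ convergence rates are given in \cite{ADNR}. The exponentially small eigenvalues of the generator are counted in \cite{GN}, and their sharp asymptotics are computed in dimension one in \cite{LMN}. To our knowledge, no sharp result on exit times or cooling schedules was available for $d\geq2$.

We prove the conjecture of \cite{Mon}. More precisely, we show that both one-dimensional theorems of that paper hold in every dimension, prefactors included.

\subsection{The process}

Throughout, $d\geq 2$, $\M$ is either $\T^d=(\R/\mathbb Z)^d$ or $\R^d$, and $r>0$ is fixed. We denote by $dy$ the uniform probability on $\Sd$, and we write $z=(x,y)$, $\bar z=(x,-y)$ and $dz=dx\,dy$. The process $Z_t=(X_t,Y_t)$ on $\M\times\Sd$ has generator
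\[
L_tf=y\cdot\n_xf+\frac{(y\cdot\n U(x))_+}{\eps_t}\big(f(x,y^*)-f(x,y)\big)+r\Big(\int f(x,y')dy'-f(x,y)\Big),
\]
where $y^*$ is the reflection of $y$ in the hyperplane $\n U(x)^\perp$. Jumps of the first kind are called \emph{bounces}, and jumps of the second kind \emph{refreshments}. The transition kernels are denoted by $P_{s,t}$. At constant temperature $\eps=1/\beta$, the probability measure $\nu_\beta\propto e^{-\beta U(x)}dz$ is invariant.

\begin{hyp}\label{hyp}
\leavevmode
\begin{itemize}
\item The potential $U$ is smooth. If $\M=\R^d$, it goes to infinity at infinity and $e^{-\beta_0U}$ is integrable for some $\beta_0>0$.
\item A cooling schedule is any positive non-increasing function $t\mapsto\eps_t$ that goes to $0$.
\end{itemize}
\end{hyp}

This assumption is in force in the whole paper. The condition at infinity is the one used for diffusions in \cite{FT}. No regularity is required of the schedule.

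Let $H(x,x')$ be the infimum, over continuous paths from $x$ to $x'$, of the maximum of $U$ along the path. The \emph{depth} of a local minimum $m$ and the \emph{critical depth} are
\[
E(m)=\inf_{U(x)<U(m)}H(m,x)-U(m),\qquad E^*=\sup_{x\in\M}\Big(\inf_{m\in\operatorname{argmin}U}H(x,m)-U(x)\Big).
\]
If $U$ is a Morse function, $E^*$ is the supremum of the depths of its non-global local minima.

\subsection{Main results for Morse potentials}

A \emph{well} of level $h$ is a connected component $W$ of $\{U<h\}$. Near a saddle $p$ of index one with $U(p)=h$, the set $\{U<h\}$ has two local components. We call $p$ a \emph{gate} of $W$ if exactly one of them lies in $W$. The other one then lies in a well $W'\neq W$, said to be \emph{adjacent} to $W$. We denote by $-\lambda_p$ the negative eigenvalue of $\n^2U(p)$, and we set
\[
c_d=\int_{\Sd}(y\cdot e_1)_+\,dy=\frac{\Gamma(d/2)}{2\sqrt\pi\,\Gamma((d+1)/2)}.
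\]

\begin{thm}\label{ThmEK}
Let $U$ be a Morse function and $W$ a well of level $h$ whose set of gates $\mathcal G$ is not empty. Let $\mathcal B$ be the set of minimizers of $U$ in $W$, and $E=h-\min_WU$. Let $\tau$ be the exit time from a bounded open set $O\supset\overline W$ whose closure contains no local minimum outside $W$. At constant temperature $\eps\to0$, for any initial condition in $W\times\Sd$,
\begin{align*}
\E[\tau]&=\frac{\sqrt{2\pi\eps}}{c_d}\;\frac{\sum_{m\in\mathcal B}(\det\n^2U(m))^{-1/2}}{\sum_{p\in\mathcal G}\sqrt{\lambda_p/|\det\n^2U(p)|}}\;e^{E/\eps}\,(1+o(1)),\\
\PP\big(\tau\geq t\,\E[\tau]\big)&\longrightarrow e^{-t}\qquad\text{for all }t\geq0.
\end{align*}
\end{thm}

\noindent\textbf{Remarks:}
\begin{itemize}
\item For $d=1$, with one minimum and one gate, the prefactor reads $\sqrt{8\pi\eps/U''(m)}$, as in \cite{Mon}.
\item The prefactor depends neither on $r$ nor, in contrast with reversible diffusions \cite{BEGK}, on the unstable curvature at the gates.
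\item The formula is the prediction of transition state theory: $1/\E[\tau]$ is equivalent to the equilibrium flux out of the well. This flux is the same for all processes with $dX=Y\,dt$ and invariant law $\nu_\beta$, and it bounds their exit rate from above. The bouncy particle sampler attains the bound.
\end{itemize}

Given a cooling schedule, we call a local minimum $m$ \emph{stable} if it is global or if
\[
\int_0^\infty\eps_t^{-1/2}e^{-E(m)/\eps_t}dt<\infty .
\]

\begin{thm}\label{ThmNS}
Let $U$ be a Morse function. For any cooling schedule and any initial condition, the following hold.
\begin{enumerate}
\item The distance from $X_t$ to the set of stable minima goes to $0$ in probability.
\item If $m$ is stable and $S$ is a neighbourhood of the local minima with the same energy and the same depth as $m$, then $\liminf_{t\to\infty}\PP(X_t\in S)>0$.
\item Hence $U(X_t)\to\min U$ in probability if and only if no non-global minimum is stable. When $U$ has finitely many local minima, this reads
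\[
U(X_t)\to\min U\ \text{ in probability}\qquad\Longleftrightarrow\qquad\int_0^\infty\eps_t^{-1/2}e^{-E^*/\eps_t}dt=\infty .
\]
\end{enumerate}
\end{thm}

The power of $\eps_t$ does not depend on the dimension. With finitely many minima and $E^*>0$, the schedule $\theta/\ln t$ succeeds exactly when $\theta\geq E^*$, and the schedule $E^*/(\ln t+\alpha\ln\ln t)$ exactly when $\alpha\leq3/2$. Refreshments cannot be dispensed with: if $r=0$ and $U$ is radial, the angular momentum is conserved and keeps the process away from the origin.

\subsection{Results for degenerate potentials}

The next theorem allows arbitrary critical points and contains the conjecture of \cite{Mon}.

\begin{thm}\label{ThmGen}
For any initial condition, $U(X_t)\to\min U$ in probability if $\int_0^\infty e^{-E/\eps_t}dt=\infty$ for some $E>E^*$. This convergence fails if the integral is finite for some $E<E^*$.
\end{thm}

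Theorem \ref{ThmGen} does not decide the threshold itself. We shall see in Section \ref{SecGen} that no criterion in terms of $E^*$ alone can do so: Theorem \ref{ThmNS} is false without non-degeneracy.

Finally, on the torus, let $E_\sharp=\max_x(H(x,m)-U(x))$, where $m$ is any global minimum. It equals $E^*$ when $m$ is unique.

\begin{thm}\label{ThmRate}
Let $\M=\T^d$. There is $c>0$ such that, at a small constant temperature $\eps$ and for any initial law $\mu$,
\[
\|\mu P_{0,t}-\nu_{1/\eps}\|_{TV}\leq2\exp\big(-c\,\eps^{2d+2}e^{-E_\sharp/\eps}\,t\big)\,\|\mu-\nu_{1/\eps}\|_{TV},
\]
and $E_\sharp$ cannot be replaced by a smaller non-negative constant. If $\eps_t=\theta/\ln t$ for large $t$, with $\theta>E_\sharp$, then for $0<\delta<\max U-\min U$,
\[
\PP\big(U(X_t)>\min U+\delta\big)=t^{-\delta/\theta+o(1)}.
\]
\end{thm}

In $L^2$, a rate of the same exponential order can be read from \cite{ADNR} and \cite{HKS}. For us the first bound is mainly a tool, and we need it with a varying temperature.

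\medskip

Let us comment on the method. We do not use Hajek's induction on the landscape. Instead, a time reversal identity shows that a bound on the tail of the energy survives any further cooling. The prefactor is then recovered on the time intervals where $1/\eps_t$ varies by at most one.

Theorem \ref{ThmEK} raises a difficulty that is absent in dimension one. After crossing a gate, the particle may glide along a level set through a long series of grazing bounces, and be brought back to the gate before any refreshment. We show that the first $N$ bounces lower the energy by at least a constant times $\eps N^{2/3}$. A return would have to undo such a loss, whereas the available fluctuations are of order $\eps N^{1/2}$. This comparison is in the spirit of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\subsection*{Outline of the paper}

Section \ref{SecEst} gathers estimates that hold for any smooth potential. Theorem \ref{ThmEK} is proven in Section \ref{SecEK} and Theorem \ref{ThmNS} in Section \ref{SecNS}. Section \ref{SecGen} is devoted to Theorems \ref{ThmGen} and \ref{ThmRate}.

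\section{Estimates for an arbitrary schedule}\label{SecEst}

From now on we work with $\beta_t=1/\eps_t$, and the initial time is denoted by $s$. We write $g(z)=y\cdot\n U(x)$, so that $g(Z_t)$ is the derivative of $U(X_t)$. The \emph{ascent} and the \emph{descent} of a trajectory are the time integrals of $g_+(Z_t)$ and $g_-(Z_t)$.

A schedule is \emph{of order $k$} if it is monotone, in either direction, with values in $[k,k+1]$. Heating is allowed here because we shall reverse time. A schedule is \emph{admissible} if $\beta$ is non-decreasing or is of order $k$ for some $k$. A schedule given on a bounded interval is extended by a constant.

Let $\beta_*=\inf_{t\geq s}\beta_t$, which is always supposed large. We denote by $o(1)$ a quantity that vanishes as $\beta_*\to\infty$, uniformly in the schedule and in the initial conditions under consideration. Positive constants $c,C$ may change from line to line, but they never depend on the schedule.

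The speed is one and the bounce rate is linear in $\beta$. Hence two schedules that are close in $L^1$ on a bounded interval give laws of trajectories that are close in total variation. Since our estimates are uniform in the schedule, it is enough to prove them for $C^1$ schedules.

\subsection{Time reversal}

For a trajectory on $[s,t]$, let $\check Z_v=\bar Z_{s+t-v}$, made right-continuous. Let $\check\E$ and $\check\PP$ refer to the reversed schedule $v\mapsto\beta_{s+t-v}$. The following identity is a form of Crooks' relation \cite{Crooks}.

\begin{lem}\label{LemRev}
For all $u\in\R$ and all non-negative functions $F$ of the trajectory on $[s,t]$,
\[
\int e^{-\beta_s(U(x)-u)}\,\E_z\Big[F(Z)\,e^{-\int_s^t(U(X_v)-u)d\beta_v}\Big]dz=\int e^{-\beta_t(U(x)-u)}\,\check\E_z\big[F(\check Z)\big]dz .
\]
\end{lem}

\begin{proof}
We may take $u=0$. Parametrize a trajectory by its initial state, the times and types of its jumps, and its refreshed velocities. Suppose it has $n$ refreshments, and bounces at times $t_i$ with $g(Z_{t_i-})>0$. Its density on the left-hand side is
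\[
r^ne^{-r(t-s)}\prod_i\beta_{t_i}|g(Z_{t_i})|\ \exp\Big(-\beta_sU(X_s)-\int_s^t\beta_vg_+(Z_v)dv-\int_s^tU(X_v)d\beta_v\Big).
\]
After an integration by parts, the last exponent equals $-\beta_tU(X_t)-\int_s^t\beta_vg_-(Z_v)dv$. Reversal exchanges $g_+$ and $g_-$, and it preserves $|g(Z_{t_i})|$ and the sign condition at the bounces. So we have obtained the density of the reversed trajectory for the reversed schedule. The change of parameters preserves the reference measure, since free flights, reflections and the exchange of $y$ with a refreshed velocity all do.
\end{proof}

In particular, the kernels $P_{s,t}$ preserve absolute continuity, and at constant temperature the stationary process is invariant under reversal. On a torus and for a monotone schedule we also get
\begin{equation}\label{EqComp}
e^{-C|\beta_t-\beta_s|}\,\nu_{\beta_t}\leq\nu_{\beta_s}P_{s,t}\leq e^{C|\beta_t-\beta_s|}\,\nu_{\beta_t}.
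\end{equation}

\begin{lem}\label{LemCool}
Let $\beta$ be non-decreasing, and start from a measure bounded by $Ke^{-\beta_s(U-u)}dz$. Kill the process at rate $(U(X_t)-u)_+\beta'_t$. Then the law of the surviving process at time $t$ is bounded by $Ke^{-\beta_t(U-u)}dz$, and
\begin{equation}\label{EqCool}
\PP\big(\text{killed before $t$, or }U(X_t)>u\big)\leq K\int_{\{U>u\}}e^{-\beta_s(U-u)}dx .
\end{equation}
If $\beta$ is non-increasing of order $k$, the same bound on the law holds without killing, up to a factor that depends only on $u$.
\end{lem}

\begin{proof}
The survival probability of a trajectory is at most $\exp(-\int(U-u)d\beta)$, so the first bound follows from Lemma \ref{LemRev}. Integrating the killing rate against this bound, we find that the mass killed before time $t$ is at most
\[
K\int_{\{U>u\}}\big(e^{-\beta_s(U-u)}-e^{-\beta_t(U-u)}\big)dx .
\]
Adding the surviving mass in $\{U>u\}$ gives \eqref{EqCool}. In the non-increasing case the weight in Lemma~\ref{LemRev} is at least $e^{-(u-\min U)_+}$.
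\end{proof}

\subsection{Confinement}

\begin{lem}\label{LemAsc}
For $T$ fixed and $X_s$ in a fixed compact set, the expected ascent during $[s,s+T]$ is at most $C\beta_*^{-1/2}$.
\end{lem}

\begin{proof}
We have $L_tg=y\cdot\n^2Uy-2\beta_tg_+^2-rg$. Dynkin's formula gives $\E\int_s^{s+T}g_+^2(Z_t)dt\leq C/\beta_*$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{PropConf}
Fix $u_0<u<h$. Let the schedule be admissible and $U(X_s)\leq u_0$. Then, for every countable union of intervals $J\subset[s,\infty)$,
\begin{align}
\sup_{t\geq s}\PP(U(X_t)>u)&=o(1),\label{EqConf1}\\
\PP\big(\exists t\in J,\ U(X_t)\geq h\big)&\leq o(1)+C\int_{J+[0,1]}e^{-\beta_t(h-u)}dt .\label{EqConf2}
\end{align}
\end{prop}

\begin{proof}
We first show that the process cannot climb without acquiring a bounded density. By Sard's theorem there are $u_0<a<a'<u'<u$ such that $[a,a']$ contains no critical value. For $x$ in the compact set $\{a\leq U\leq a'\}$, let
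\[
\mathcal C_x=\{y\in\Sd:\ y\cdot\n U(x)\leq-|\n U(x)|/2\}.
\]
Choose $\ell>0$ small, so that $y\cdot\n U(x')<0$ whenever $y\in\mathcal C_x$ and $|x'-x|\leq2\ell$.

An \emph{attempt} is a time interval of length $2\ell$ that starts with the process at such a point $x$. It succeeds if the following three conditions hold:
\begin{itemize}
\item its first refreshment occurs at a time $S$ in its first half;
\item exactly one more occurs in $(S,S+\ell]$, at a time $S+v$ with $v\geq\ell/2$;
\item the two new velocities $y_1,y_2$ lie in $\mathcal C_x$ and satisfy $y_1\cdot y_2\leq9/10$.
\end{itemize}
This event has a fixed probability $c>0$. On it no bounce is possible during $[S,S+\ell]$, so that
\[
Z_{S+\ell}=\big(X_S+\ell y_2+v(y_1-y_2),\,y_2\big).
\]
For fixed $y_2$, the map $(v,y_1)\mapsto v(y_1-y_2)$ is injective, and its Jacobian $v^{d-1}(1-y_1\cdot y_2)$ is bounded below. Hence, given the success, $S$ and the past before $S$, the variable $Z_{S+\ell}$ has a density bounded by a constant $K$ that does not depend on the schedule.

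Start a new attempt as soon as $U(X)\geq a$ and the previous attempt is over. Let $\sigma\leq\infty$ be the time $S+\ell$ of the first success, and let $\mathcal F$ be the event that $U(X)$ exceeds $a'$ before $\sigma$. Outside the attempts we have $U(X)<a$. Thus, on $\mathcal F$, either the first $n$ attempts fail, or the total ascent during them is at least $a'-a$. By Lemma \ref{LemAsc}, for every $n$,
\[
\PP(\mathcal F)\leq(1-c)^n+Cn\beta_*^{-1/2},
\]
so $\PP(\mathcal F)=o(1)$.

Outside $\mathcal F$ we have $U(X)\leq a'$ up to time $\sigma$. Given $\sigma<\infty$, the law of $Z_\sigma$ on $\mathcal F^c$ is bounded by
\[
K\mathbf 1_{\{U\leq a'\}}\,dz\leq Ke^{-\beta_*(u'-a')}\,e^{-\beta_\sigma(U-u')}dz .
\]
Apply Lemma \ref{LemCool} from time $\sigma$, with the level $u'$. The probability of ever being killed is $o(1)$, and the surviving law at time $t\geq\sigma$ is bounded by $Ce^{-\beta_t(U-u')}dz$. This proves \eqref{EqConf1}.

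For \eqref{EqConf2}, let $h'=h-(u-u')$. A trajectory that is in $\{U\geq h\}$ at some time of $J$ then stays in $\{U>h'\}$ for a time bounded below, because its speed is one. The expected time that the surviving process spends in $\{U>h'\}$ during $J+[0,1]$ and after $\sigma$ is at most $C\int_{J+[0,1]}e^{-\beta_t(h'-u')}dt$. Since $h'-u'=h-u$, Markov's inequality concludes.
\end{proof}

\begin{lem}\label{LemTight}
For any cooling schedule and any initial condition, the family $(X_t)_{t\geq0}$ is tight.
\end{lem}

\begin{proof}
We claim that the law of $Z_s$ is absolutely continuous on the event that at least two refreshments occur before $s$. Granting this, for any $\alpha>0$ there are $s$ and $K$ such that $\beta_s\geq\beta_0$ and the law of $Z_s$ is at most $Ke^{-\beta_sU}dz$ plus a measure of mass $\alpha$. Then \eqref{EqCool} gives
\[
\PP(U(X_t)>u)\leq\alpha+K\int_{\{U>u\}}e^{-\beta_sU}dx\qquad\text{for all }t\geq s,
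\]
and the lemma follows.

To prove the claim, let $S_1<S_2$ be the first two refreshment times. Since the kernels preserve absolute continuity, it suffices to show that the law of $X_v$ given $S_2=v$ is absolutely continuous for almost every $v$. Condition on the process without refreshments that is followed until $S_1$. Between $S_1$ and $S_2$ the trajectory is a billiard path, reflected transversally on finitely many level sets of $U$. Given $(S_1,Y_{S_1},S_2)$, the corresponding levels have a density, so by Fubini's theorem we may freeze them. The map $(S_1,Y_{S_1})\mapsto X_v$ then has countably many smooth branches. It is enough to check that, when $Y_{S_1}\neq Y_{S_1-}$, its Jacobian vanishes for only finitely many $v$ in the last segment.

Consider a first-order variation $(\delta X_v,\delta Y_v)$. At a bounce, $\delta X$ is reflected in the same way as $Y$. Between bounces, its derivative $\delta Y$ is orthogonal to $Y$. Therefore $Y_v\cdot\delta X_v$ is constant, equal to $(Y_{S_1}\cdot Y_{S_1-}-1)\,\delta S_1$, and a vector in the kernel has $\delta S_1=0$.

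For variations with $\delta S_1=0$, on the last segment we have $\delta X_v=(A+vB)\delta Y_{S_1}$ and $\delta Y_v=B\,\delta Y_{S_1}$, where $A$ and $B$ map $Y_{S_1}^\perp$ to $Y_v^\perp$. The pair $(A,B)$ is injective, because the billiard flow is a local diffeomorphism. The matrix $A^TB$ is symmetric, because $Y_v\cdot dX_v=0$ implies $dY_v\wedge dX_v=0$. Hence $(A+iB)^*(A+iB)=A^TA+B^TB$ is invertible, and the polynomial $v\mapsto\det(A+vB)$ is not zero.
\end{proof}

\subsection{Relaxation}

\begin{prop}\label{PropRelax}
For $k$ large and any schedule of order $k$, the following hold.
\begin{enumerate}
\item On a flat torus, if $T\geq Ck^{2d+2}e^{kE_\sharp}$, then $\|P_{s,s+T}(z,\cdot)-P_{s,s+T}(z',\cdot)\|_{TV}\leq1/2$ for all $z,z'$.
\item Let $G\subset\M$ be open with bounded complement, $G_0\subset G$ compact and $\Delta\geq0$. Suppose that every $x\notin G$ is joined to $G_0$ by a path on which $U\leq U(x)+\Delta$. If $T\geq Ck^{2d+2}e^{k\Delta}$, then from any initial condition $X$ visits $G$ during $[s,s+T]$ with probability at least $1/2$.
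\end{enumerate}
\end{prop}

\begin{proof}
In the second part the paths stay in a compact set, outside which we may modify $U$. So we work on a torus in both cases. Let $\delta=1/k$, $t_j=s+j\delta$, $P_j=P_{t_j,t_{j+1}}$ and $\nu^j=\nu_{\beta_{t_j}}$.

As in \cite{Mon}, we consider trajectories with two refreshments and no bounce during a step. The absence of bounces costs a bounded factor, since $\beta\delta\leq2$. If the refreshments occur after times $v_1<v_2$, the displacement is $v_1y+(v_2-v_1)y_1+(\delta-v_2)y_2$. Fix $v_2\geq3\delta/4$ and $y_2$. As $(v_1,y_1)$ varies, the displacement covers the ball of radius $\delta/2$ around $0$, with Jacobian at most $2\delta^{d-1}$. Hence
\begin{equation}\label{EqMinor}
P_j(z,dz')\geq c\,\delta^{2-d}\,\mathbf 1_{\{|x'-x|\leq\delta/2\}}\,dz'.
\end{equation}

Cut the torus into equal cubes $Q$ of diameter between $\delta/10$ and $\delta/5$. There are at most $Ck^d$ of them, and we write $Q\sim Q'$ when two cubes touch. Let $f_Q$ and $V_Q(f)$ be the mean and the variance of $f$ for the uniform law on $Q\times\Sd$, and let $w_Q=\nu_k(Q\times\Sd)$. The densities of the measures $\nu^j$ are comparable to that of $\nu_k$, which varies by a bounded factor on a cube. By \eqref{EqMinor},
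\[
\mathcal E_j(f):=\nu^j\big(P_jf^2-(P_jf)^2\big)\geq c\,\delta^2\sum_Qw_Q\Big(V_Q(f)+\sum_{Q'\sim Q}(f_Q-f_{Q'})^2\Big).
\]

We now use the path argument of \cite{HS}. Let $Q_0$ contain a global minimum. Each $Q$ is joined to $Q_0$ by a chain of at most $Ck^d$ cubes, all of weight at least $ce^{-kE_\sharp}w_Q$. Applying the Cauchy--Schwarz inequality along the chains and summing over $Q$, we get
\begin{equation}\label{EqPoinc}
\Var_{\nu^{j+1}}f\leq C\sum_Qw_Q\big(V_Q(f)+(f_Q-f_{Q_0})^2\big)\leq\gamma^{-1}\mathcal E_j(f),\qquad\gamma=ck^{-2d-2}e^{-kE_\sharp}.
\end{equation}

Let $0\leq F_{2n}\leq1$ and $F_j=P_jF_{j+1}$ for $j<2n$. By \eqref{EqComp}, for any constant $a$,
\[
\nu^j\big((F_j-a)^2\big)\leq e^{C|\beta_{t_{j+1}}-\beta_{t_j}|}\,\nu^{j+1}\big((F_{j+1}-a)^2\big)-\mathcal E_j(F_{j+1}).
\]
The exponential factors have a bounded product, so \eqref{EqPoinc} gives $\Var_{\nu^n}F_n\leq C(1-\gamma)^n$. With $a=\nu^n(F_n)$, the same inequality then gives $\|F_j-a\|_{L^1(dz)}\leq e^{Ck}(1-\gamma)^{n/2}$ for all $j\leq n$. On the other hand, \eqref{EqMinor} implies
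\[
\|F_j-a\|_\infty\leq(1-c\delta^2)\|F_{j+1}-a\|_\infty+C\delta^{2-d}\|F_{j+1}-a\|_{L^1(dz)}.
\]
Thus $\|F_0-a\|_\infty\leq(1-c\delta^2)^n+e^{Ck}(1-\gamma)^{n/2}$, which is at most $1/4$ when $n\geq Ck/\gamma$. This proves the first part.

For the second part, take $F_{2n}=\mathbf 1_{G^c}$, $F_j=\mathbf 1_{G^c}P_jF_{j+1}$ and $a=0$. These functions vanish on the cubes that meet $G_0$. Joining the cubes that meet $G^c$ to those, we obtain $\nu^{j+1}(F_{j+1}^2)\leq\gamma^{-1}\mathcal E_j(F_{j+1})$, with $\Delta$ in place of $E_\sharp$. The rest of the proof is unchanged.
\end{proof}

By the Markov property, both bounds improve to $2^{-n}$ after a time $nT$.

\section{Escape time at low temperature}\label{SecEK}

In this section and the next one, $U$ is a Morse function. It has finitely many critical points below any level.

\begin{lem}\label{LemDesc}
Given a compact set $K$ and $\alpha>0$, there are $T,c>0$ with the following property. For any schedule and any $X_s\in K$, with probability at least $c$ the process comes within distance $\alpha$ of a local minimum before time $s+T$, while $U(X)$ stays below $U(X_s)+\alpha$.
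\end{lem}

\begin{proof}
Consider the points of $\{U\leq\max_KU+\alpha\}$ at distance at least $\alpha/2$ from the local minima. There are $\ell,\delta>0$ such that from each of them, for a set of directions of measure bounded below, $U$ is non-increasing along the segment of length $\ell$ and drops by $2\delta$. Indeed, near a critical point we take the directions with $y\cdot\n^2Uy\leq-c$ and $g\leq0$, and elsewhere those with $g\leq-c$.

Require a refreshment to such a direction, so soon that $X$ has moved by less than $\alpha/2$ and $U(X)$ by less than $\min(\alpha,\delta)$. Then require no refreshment for a time $\ell$. No bounce can occur during that time, so $U(X)$ decreases by $\delta$ with a probability bounded below. It remains to repeat this a bounded number of times.
\end{proof}

\subsection{Inside a well}\label{SecWell}

Fix a well $W$ of level $h$ with a non-empty set of gates $\mathcal G$, and normalize $\min_WU=0$, so that $h=E$. For $p\in\mathcal G$, let $e_p$ be the unstable unit eigenvector that points away from $W$. Let $\Sigma_p$ be a small closed disc centred at $p$ and orthogonal to $e_p$, so that $U>h$ on $\Sigma_p\setminus\{p\}$, and let $\Sigma=\bigcup_p\Sigma_p$.

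By the Morse lemma, $\{U\leq h\}$ coincides with $\overline W$ near any point of $\partial W$ that is not a gate. Near a gate it consists of two cones separated by $\Sigma_p$. This has two consequences.
\begin{itemize}
\item Two wells of level $h$ in the same component of $\{U\leq h\}$ are linked by a chain of adjacent wells.
\item For small $\delta>0$, the component $D$ of $\{U<h+\delta\}\setminus\Sigma$ that contains $W$ lies in any prescribed neighbourhood of $\overline W$. It satisfies $D\cap\{U<h\}=W$, and all local minima in $\overline D$ belong to $W$. Its boundary is piecewise smooth and contained in $\Sigma\cup\{U=h+\delta\}$, and $D$ lies on one side of each disc.
\end{itemize}

Let $\tau_D=\inf\{t>s:X_t\notin D\}$, and let $\nu^D_\beta$ be $\nu_\beta$ conditioned on $D\times\Sd$. With $\mathbf n$ the outer normal and $dS$ the surface measure on $\partial D$, define the outgoing flux and the associated rate by
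\[
\phi_\beta(dz)=e^{-\beta U(x)}(y\cdot\mathbf n(x))_+\,dS(x)\,dy,\qquad\kappa(\beta)=\frac{\phi_\beta(\partial D\times\Sd)}{\int_De^{-\beta U}dx}.
\]
Laplace's method gives
\begin{equation}\label{EqKappa}
\kappa(\beta)\sim c_d\sqrt{\frac\beta{2\pi}}\;\frac{\sum_{p\in\mathcal G}\sqrt{\lambda_p/|\det\n^2U(p)|}}{\sum_{m\in\mathcal B}(\det\n^2U(m))^{-1/2}}\;e^{-\beta E}.
\end{equation}

For a schedule of order $k$ and the initial law $\nu^D_{\beta_s}$, we have the exit formula
\begin{equation}\label{EqExit}
\PP(\tau_D\in dt,\ Z_{\tau_D}\in dz)=w(t,z)\,\check\PP_{\bar z}(\tau_D>t)\,\frac{\phi_{\beta_t}(dz)\,dt}{\int_De^{-\beta_sU}dx}.
\end{equation}
Here $\check\PP$ refers to the schedule reversed on $[s,t]$, the factor $w$ lies between $C^{-1}$ and $C$, and $w=1$ at constant temperature.

Indeed, by Lemma \ref{LemRev}, the process killed at $\tau_D$ has at time $t$ the density $e^{-\beta_tU(x)}\,w\,\check\PP_{\bar z}(\tau_D>t)$, divided by $\int_De^{-\beta_sU}dx$, where $w$ is a conditional expectation of $\exp(\int U\,d\beta)$. Up to a probability $O(\alpha^2)$, the trajectories that exit during $(t,t+\alpha]$ do so in a straight line. The change of variables $x=x'-vy$, with $x'\in\partial D$ and $0<v\leq\alpha$, has Jacobian $(y\cdot\mathbf n)_+$. Letting $\alpha\to0$ gives \eqref{EqExit}. In particular, for any schedule of order $k$,
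\begin{equation}\label{EqFlux}
\PP_{\nu^D_k}(\tau_D\leq s+v)\leq Cv\,\kappa(k).
\end{equation}

Now fix $b<h$ so close to $h$ that $W\cap\{U\geq b\}$ contains no critical point and $\eta:=(h-b)/10<b/2$. Set
\[
W_b=W\cap\{U\leq b\},\qquad b'=b+6\eta,\qquad T_k=e^{k(b+2\eta)},
\]
and let $\tau'$ be the hitting time of $\{U\geq b'\}$. The set $W_b$ is connected, and every other point of $W$ is joined to it by a path on which $U$ decreases. Note also that $T_k\kappa(k)$ is exponentially small.

\begin{lem}\label{LemEq}
For each schedule of order $k$ there is a probability measure $\nu'$ with $C^{-1}\nu^D_k\leq\nu'\leq C\nu^D_k$, equal to $\nu^D_k$ if $\beta\equiv k$, such that the following hold.
\begin{enumerate}
\item If $X_s\in W\cap\{U<b'\}$, there is a random variable that equals $Z_{s+T_k}$ on $\{\tau'>s+T_k\}$ and whose law is within $e^{-ck}$ of $\nu'$ in total variation.
\item If $X_s\in W_b$, then $\PP(\tau'\leq s+T_k)=o(1)$.
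\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be smooth and non-decreasing, equal to the identity up to $b'$ and constant from $b'+\eta$ on. Let $\tilde U=\chi(U)$ on $W$ and $\tilde U=\chi(h)$ elsewhere. This is a smooth potential, which we view on a large torus if $\M=\R^d$, and it satisfies $E_\sharp(\tilde U)\leq b$. The corresponding process $\tilde Z$ can be coupled with $Z$ so that they agree until $\tau'$.

By Proposition \ref{PropRelax} and \eqref{EqComp}, the law of $\tilde Z_{s+T_k}$ is within $2^{-k}$ of a law $f\tilde\nu_k$, where $\tilde\nu_k$ is the invariant law for $\tilde U$ and $C^{-1}\leq f\leq C$. Moreover $f=1$ if $\beta\equiv k$. Since $\|\tilde\nu_k-\nu^D_k\|_{TV}\leq e^{-ck}$, the first part holds with $\nu'=f\nu_k^D/\nu_k^D(f)$.

For the second part, suppose the process starts in $W\cap\{U\leq u\}$ with $2\eta<u\leq b$. Apply the second part of Proposition \ref{PropRelax} with
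\[
G^c=W\cap\{u-\eta\leq U\leq b'\},\qquad G_0=\mathcal B,\qquad\Delta=b-u+\eta .
\]
With probability $1-o(1)$, the process enters $G$ within a time $e^{k(b-u+2\eta)}$. By \eqref{EqConf2}, with the levels $u<u+\eta<b'$, the probability that it reaches the level $b'$ within that time is at most $o(1)+Ce^{-3k\eta}$. So with probability $1-o(1)$ it reaches the level $u-\eta$ before $\tau'$.

Starting from $u=b$, a bounded number of such steps brings the process to $\{U\leq2\eta\}$. From there, \eqref{EqConf2} bounds the probability of reaching $b'$ within a time $T_k$ by $o(1)+CT_ke^{-k(b'-3\eta)}=o(1)$.
\end{proof}

\subsection{Crossing a gate}

We start with the model obtained by zooming in on a gate. Let $N_t$ be the number of bounces up to time $t$, and let a superscript $1$ denote the first coordinate.

\begin{lem}\label{LemQuad}
Let $U(x)=\frac12x\cdot Ax$ on $\R^d$, where $A=\operatorname{diag}(-\lambda,\lambda_2,\dots,\lambda_d)$ and $\lambda,\lambda_i>0$. Let $\beta=1$ and $r=0$. Suppose that $X_0^1=0$, $Y_0^1>0$ and $Y_0\cdot AY_0\neq0$. Then $Y^1$ is non-decreasing and, almost surely,
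\[
\int_0^tg_-(Z_v)dv-N_t-N_t^{3/5}\underset{t\to\infty}\longrightarrow+\infty .
\]
\end{lem}

\begin{proof}
Let $t_1<t_2<\dots$ be the bounce times, and write $x_j=X_{t_j}$ and $g_j=g(Z_{t_j-})>0$. At time $t_j$ the velocity jumps by $-a_jAx_j$, where $a_j=2g_j/|Ax_j|^2$. Its first coordinate jumps by $\lambda a_jx_j^1$. By induction, $Y^1$ is non-decreasing and $X^1_t\geq tY_0^1$.

Suppose first that there are finitely many bounces. After the last one, $g(Z_t)$ is an affine function of $t$. It is not identically zero, since it is negative just after a bounce, and since $Y_0\cdot AY_0\neq0$ if there is no bounce. Almost surely on this event, its positive part has a finite integral. So its negative part has an infinite integral, and we are done.

Suppose now that there are infinitely many bounces. In the rest of the proof, constants may depend on the trajectory. We have $\sum_j\lambda a_jx_j^1\leq1$ and $|x_j|\leq|X_0|+t_j\leq Cx_j^1$, whence
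\begin{equation}\label{EqBV}
\sum_ja_j|x_j|<\infty .
\end{equation}
Therefore $Y_t$ converges to a unit vector $Y_\infty$, and $X_t/t\to Y_\infty$.

Let $q_j=Y_{t_j}\cdot AY_{t_j}$. On $[t_j,t_{j+1})$ the function $g(Z_t)$ starts from $-g_j$ and has slope $q_j$, so $q_j>0$. Let $u_j$ be the minimum of $U(X)$ on this interval. The ascents $E_j$ between consecutive bounces are the independent standard exponential variables that drive the process. For $j\geq2$,
\[
E_j=\frac{g_j^2}{2q_{j-1}},\qquad U(x_j)=u_{j-1}+E_j=u_j+\frac{g_j^2}{2q_j}.
\]
Moreover, as $j\to\infty$,
\[
q_{j-1}-q_j=a_j\,Ax_j\cdot A(Y_{t_j-}+Y_{t_j})\sim\frac{2g_j}{t_j^2|AY_\infty|^2}\;2t_j|AY_\infty|^2=\frac{4g_j}{t_j}.
\]
Hence, for large $j$,
\begin{equation}\label{EqDrop}
u_{j-1}-u_j=E_j\,\frac{q_{j-1}-q_j}{q_j}\geq\frac{3E_jg_j}{t_jq_{j-1}}\geq\frac{E_j^{3/2}}{t_j\sqrt{q_{j-1}}}.
\end{equation}
In particular $(u_j)$ is eventually decreasing. As $\max_{j\leq n}E_j=O(\ln n)$, it follows that for $n\geq2$
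\[
\max_{j\leq n}\big(1+|U(x_j)|+E_j\big)\leq CM_n,\qquad M_n:=|u_n|+\ln n .
\]

To bound the denominator in \eqref{EqDrop}, let $\rho=X\cdot Y$ and $\xi=X-\rho Y$. The quantity $|\xi|^2=|X|^2-\rho^2$ is constant between bounces. At time $t_j$, $\rho$ jumps by $-2a_jU(x_j)$, so $|\xi|^2$ jumps by at most $4a_j|x_j||U(x_j)|$. By \eqref{EqBV}, $|\xi|^2\leq CM_n$ up to time $t_n$. Just before $t_j$, we have
\[
\tfrac12\rho^2q_{j-1}=U(\xi)-U(x_j)+\rho g_j\leq U(\xi)-U(x_j)+\tfrac14\rho^2q_{j-1}+2E_j .
\]
Since $\rho\sim t_j$, we obtain $t_j^2q_{j-1}\leq CM_n$ for $2\leq j\leq n$.

Summing \eqref{EqDrop} and using the law of large numbers, we get $C-u_n\geq cn/\sqrt{|u_n|+\ln n}$ for large $n$. As $(u_n)$ is bounded above, this forces $-u_n\geq cn^{2/3}$. Finally, for $t\in[t_n,t_{n+1})$, the descent up to time $t$ is at least
\[
\sum_{j<n}E_j+U(X_0)-u_{n-1}\geq n-o(n^{3/5})+cn^{2/3},
\]
by the law of the iterated logarithm.
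\end{proof}

We go back to the Morse potential, at a constant temperature $1/\beta$ and with $s=0$. Let $\phi$ be the probability measure on $\Sigma\times\Sd$ that is proportional to $e^{-\beta U(x)}|y\cdot e_p|\,dS\,dy$ on each $\Sigma_p\times\Sd$. Let $\zeta=\inf\{t>0:X_t\in\Sigma\}$.

\begin{prop}\label{PropTrans}
For every $T>0$, $\PP_\phi(\zeta\leq T)\to0$ as $\beta\to\infty$.
\end{prop}

\begin{proof}
The computation leading to \eqref{EqExit} shows that $\phi$ is the Palm law of the state of the stationary process at its crossings of $\Sigma$. By the Palm inversion formula \cite{BB}, the excursion of the stationary process away from $\Sigma$ that straddles time $0$ has the law of $(Z_t)_{t\leq\zeta}$ under $\PP_\phi$, biased by its length $\zeta$. The stationary process is invariant under reversal. Hence, under $\PP_\phi$, so is the excursion $(Z_t)_{t\leq\zeta}$.

Use orthonormal coordinates centred at the starting gate, with first axis $\pm e_p$ chosen so that $Y_0^1>0$. Given a small $\rho>0$ and large $K,R$, let $\mathcal A$ be the event that both of the following hold:
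\begin{itemize}
\item[(a)] on $[0,\rho]$, $|X|\leq2\rho$ and $X^1$ is strictly increasing;
\item[(b)] $X^1$ reaches $R/\sqrt\beta$ at a time $\sigma\leq\rho/2$, and $\beta\int_0^\sigma g_-(Z_v)dv\geq N_\sigma+N_\sigma^{3/5}+K$.
\end{itemize}
On $\mathcal A$ we have $\zeta>\rho$, so $\mathcal A$ depends only on the excursion.

\emph{The event $\mathcal A$ is likely.} Let $\alpha>0$ be small. Outside an event whose probability goes to $0$ with $\alpha$, uniformly in large $\beta$, we have $Y_0^1\geq\alpha$ and $|X_0|\leq1/(\alpha\sqrt\beta)$, and there is no bounce before time $\alpha^2/\sqrt\beta$. After that time, and as long as $Y^1\geq\alpha$, we have $X_t^1\geq\alpha t$ and $|X_t|\leq(1+\alpha^{-3})t$. Thus
\[
\partial_1U(X_t)\leq-\lambda_p\alpha t+C(1+\alpha^{-3})^2t^2<0
\]
for $t\leq\rho$, if $\rho$ is small enough. Bounces then increase $Y^1$. A refreshment occurs before time $\rho$ with probability at most $r\rho$. So, given $\omega>0$, we can fix $\rho$ such that (a) has probability at least $1-\omega$ for large $\beta$.

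Now multiply space and time by $\sqrt\beta$. The potential $\beta(U(\cdot/\sqrt\beta)-h)$ converges in $C^2_{\rm loc}$ to the quadratic form of $\n^2U(p)$, the refreshment rate goes to $0$, and the initial law converges in total variation. Drive all these processes by the same exponential variables. The bounces of the limit process occur where $g>0$, so by induction the bounce times and velocities converge almost surely on bounded time intervals. By Lemma \ref{LemQuad}, for every $K$ there is $R$ such that (b) has probability at least $1-\omega$ for large $\beta$.

\emph{The reversal of $\mathcal A$ is unlikely.} For a gate and an orientation of its first axis, call $v\geq\rho/2$ an \emph{approach time} if $X_v^1=R/\sqrt\beta$ and if, on $[v-\rho/2,v]$, $|X|\leq2\rho$ and $X^1$ is strictly decreasing. The successive approach times are stopping times, more than $\rho/2$ apart. Over all gates and orientations, at most $2|\mathcal G|(2T/\rho+1)$ of them occur before $T$.

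Suppose that $\zeta\leq T$ and that the reversed excursion satisfies $\mathcal A$. Then there is an approach time $v\leq T$ such that, with $N$ the number of bounces in $(v,\zeta]$,
\[
\beta\int_v^\zeta g_+(Z_t)dt\geq N+N^{3/5}+K .
\]
After any stopping time $v$, the bounces form a unit Poisson process $\Pi$ in the clock $\beta\int_v^\cdot g_+(Z_t)dt$. So, for a given approach time, this event has probability at most
\[
\psi(K):=\PP\Big(\sup_{a\geq0}\big(a-\Pi_a-\Pi_a^{3/5}\big)\geq K\Big).
\]
The supremum is almost surely finite, so $\psi(K)\to0$ as $K\to\infty$.

By the invariance under reversal,
\[
\limsup_{\beta\to\infty}\PP_\phi(\zeta\leq T)\leq2\omega+2|\mathcal G|(2T/\rho+1)\,\psi(K).
\]
Since $\rho$ does not depend on $K$, we can let $K\to\infty$ and then $\omega\to0$.
\end{proof}

\subsection{Proof of the Eyring--Kramers formula}

\begin{proof}[Proof of Theorem \ref{ThmEK}]
Choose $D\subset O$, and $b$ such that the initial position is in $W_b$. Write $\kappa=\kappa(\beta)$. Let $\phi^{\rm out}$ be the normalization of $\phi_\beta$, and $\phi^{\rm in}$ its image under $z\mapsto\bar z$. Up to $o(1)$ in total variation, these are the laws $\phi$ conditioned on an outgoing and on an incoming velocity.

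Let $F(t)=\PP_{\nu_\beta^D}(\kappa\tau_D>t)$. By \eqref{EqExit},
\begin{equation}\label{EqKac}
-F'(t)=\PP_{\phi^{\rm in}}(\kappa\tau_D>t)\qquad\text{for }t>0 .
\end{equation}
In particular $F$ is $1$-Lipschitz. Since $\kappa T_\beta\to0$, Lemma \ref{LemEq} with $k=\beta$ gives
\begin{equation}\label{EqUnif}
\PP_z(\kappa\tau_D>t)=F(t)+o(1),\qquad\text{uniformly in $t$ and in $z\in W_b\times\Sd$.}
\end{equation}

Start the process from $\phi^{\rm in}$ or from $\phi^{\rm out}$, and fix $T$. By Proposition \ref{PropTrans} and Lemma \ref{LemAsc}, with probability $1-o(1)$ it touches neither $\Sigma$ nor $\{U=h+\delta\}$ during $(0,T]$, and so it remains on one side of $\partial D$. By repeated use of Lemma \ref{LemDesc}, it also comes close to a local minimum before time $T$, with probability close to $1$ if $T$ is large. Starting from $\phi^{\rm in}$, this minimum is in $W$, so the process has entered $W_b$. Starting from $\phi^{\rm out}$, it is not in $W$, so the process has left $O$.

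The first case and \eqref{EqUnif} show that the right-hand side of \eqref{EqKac} is $F(t)+o(1)$, uniformly in $t$. As $F(0)=1$, we get $F(t)\to e^{-t}$.

By \eqref{EqExit}, under $\nu_\beta^D$ the law of $Z_{\tau_D}$ on $\{\kappa\tau_D\leq t\}$ is bounded by $t\phi^{\rm out}$. The second case then shows that $\tau-\tau_D$ is bounded in probability. By Lemma \ref{LemEq} the same holds uniformly from $W_b$. Thus $\kappa\tau$ converges in law to a standard exponential variable, uniformly over initial positions in $W_b$.

Finally, by Lemma \ref{LemDesc}, from any point of $O$ the process leaves $O$ or enters $W_b$ within a bounded time with probability at least $c$. Hence $\sup_z\PP_z(\kappa\tau>2)\leq1-c/2$ for large $\beta$. By the Markov property $\kappa\tau$ is uniformly integrable, so $\kappa\,\E[\tau]\to1$, and \eqref{EqKappa} concludes.
\end{proof}

\section{NS conditions for the cooling schedule}\label{SecNS}

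\subsection{Leaving a well while cooling}

We keep the setting of Section \ref{SecWell}, with $b$ close enough to $h$.

\begin{prop}\label{PropExit}
There are $a,c,C>0$ such that the following hold. Let $\beta$ be non-decreasing, $X_s\in W\cap\{U\leq\min_WU+\eta\}$, $s<t<\infty$, and
\[
I=\int_s^t\beta_v^{1/2}e^{-E\beta_v}dv .
\]
Then, uniformly in $t$,
\begin{equation}\label{EqUp}
\PP(\tau_D<t)\leq CI+o(1).
\end{equation}
If moreover $I\leq a$ and $W'$ is adjacent to $W$, then
\begin{equation}\label{EqLow}
\PP\big(X\text{ visits }W'\cap\{U\leq b\}\text{ during }[s,t]\big)\geq cI-o(1).
\end{equation}
\end{prop}

\begin{proof}
For integers $k\geq\lfloor\beta_s\rfloor$, the $k$-th \emph{block} is the interval $\{v\in[s,t):k\leq\beta_v<k+1\}$. Let $t_k$ be its left end and $\ell_k$ its length. By \eqref{EqKappa}, $\sum_k\ell_k\kappa(k)$ is comparable to $I$.

The \emph{window} of a non-empty block is $J_k=[t_k,t_k+\min(\ell_k,T_k)]$. Let $B$ be the event that $U(X)\geq b'$ at some time in some window. By \eqref{EqConf2}, with the levels $\eta<2\eta<b'$,
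\[
\PP(B)\leq o(1)+C\sum_{k\geq\lfloor\beta_s\rfloor}(T_k+1)e^{-k(b'-2\eta)}=o(1).
\]

Consider a block with $\ell_k>T_k$. Let $A_k$ be the event that $\tau_D>t_k$, and that $U(X)<b'$ at time $t_k$ and in all earlier windows. Let $B_k\subset A_k$ be the event that, in addition, $U(X)$ reaches $b'$ during $J_k$. The $B_k$ are disjoint subsets of $B$.

On $A_k$ we have $X_{t_k}\in W\cap\{U<b'\}$, so the first part of Lemma \ref{LemEq} applies, with a measure $\nu'$ that does not depend on $Z_{t_k}$. For any event $\mathcal R_k$ that depends only on the trajectory in the rest of the block, we get
\begin{equation}\label{EqBlock}
\big|\PP\big((A_k\setminus B_k)\cap\mathcal R_k\big)-\PP(A_k)\,\PP_{\nu'}(\mathcal R_k)\big|\leq\PP(B_k)+e^{-ck},
\end{equation}
where $\PP_{\nu'}$ refers to the process started from $\nu'$ at time $t_k+T_k$. The sum of these errors over $k$ is $o(1)$.

Outside $B$, no exit occurs during a window. Take for $\mathcal R_k$ the event of leaving $D$ in the rest of the block. By \eqref{EqFlux}, $\PP_{\nu'}(\mathcal R_k)\leq C\ell_k\kappa(k)$, and summing \eqref{EqBlock} gives \eqref{EqUp}.

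We turn to \eqref{EqLow}. Let $p$ be a common gate of $W$ and $W'$, and let
\[
\Gamma_k=\{(x,y):\ x\in\Sigma_p,\ |x-p|\leq k^{-1/2},\ y\cdot e_p\geq1-\alpha\}.
\]
For $\alpha$ and $\ell<1$ small, we have $y\cdot\n^2Uy\leq-c$ on the ball $B(p,2\ell)$ for all these directions. Along the straight line issued from $z$ or from $\bar z$, with $z\in\Gamma_k$, we therefore have $g\leq Ck^{-1/2}-cv$ after a time $v\leq\ell$. The ascent along this line is at most $C/k$. So, for a schedule of order $k$, the process flies straight for a time $\ell$ with probability at least $c$. If $b$ is close enough to $h$, the flight from $z$ ends in $W'\cap\{U\leq b\}$, while the flight from $\bar z$ stays in $D$ and ends in $W_b$.

After the flight from $\bar z$, we apply both parts of Lemma \ref{LemEq}, and then \eqref{EqFlux}. For any schedule of order $k$, the process started from $\bar z$ thus stays in $D$ for a time $\ell_k$ with probability at least
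\[
c\big(1-o(1)-C\ell_k\kappa(k)\big).
\]
This is at least $c/2$ if $a$ is small, since $\ell_k\kappa(k)\leq CI\leq Ca$.

Now take for $\mathcal R_k$ the event that the first exit from $D$ after the window takes place through $\Gamma_k$, at least one unit of time before the end of the block, and is followed by a straight flight of length $\ell$. The set $\Gamma_k$ carries a fraction bounded below of the mass of $\phi_\beta$, for $\beta\in[k,k+1]$. So \eqref{EqExit} and the previous estimate, applied to the reversed schedules, give
\[
\PP_{\nu'}(\mathcal R_k)\geq c\,(\ell_k-T_k-1)_+\,\kappa(k).
\]
By \eqref{EqUp}, $\PP(A_k)\geq1/2$ if $a$ is small. The events $(A_k\setminus B_k)\cap\mathcal R_k$ are disjoint, because the $k$-th one implies that $\tau_D$ lies in the $k$-th block. Summing \eqref{EqBlock} and using $\sum_k(T_k+1)\kappa(k)=o(1)$, we obtain \eqref{EqLow}.
\end{proof}

\subsection{Proof of the NS condition}

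\begin{proof}[Proof of Theorem \ref{ThmNS}]
\emph{Stable minima are traps.} For a non-global local minimum $m$, let $W(m)$ be the well of level $U(m)+E(m)$ that contains $m$. It contains no point lower than $m$, and it has a gate. Let $\mathcal B(m)$ be the set of minimizers of $U$ in $W(m)$. These minima all have the same energy and the same depth as $m$. For a global minimum $m$, let $\mathcal B(m)=\operatorname{argmin}U$.

Let $m$ be stable and $\delta>0$. We claim that $m$ has a neighbourhood $V_m$ such that
\begin{equation}\label{EqTrap}
\sup_{z\in V_m\times\Sd}\ \sup_{t\geq s}\ \PP\big(\operatorname{dist}(X_t,\mathcal B(m))>\delta\ \big|\ Z_s=z\big)\underset{s\to\infty}\longrightarrow0 .
\end{equation}
If $m$ is global, this follows from \eqref{EqConf1}. Otherwise, apply \eqref{EqUp} to $W(m)$. The integral over $[s,\infty)$ goes to $0$, so with probability close to $1$ the process never leaves $D$. By \eqref{EqConf1}, its energy at time $t$ is close to $U(m)$ with probability close to $1$. The points of $D$ with such an energy are close to $\mathcal B(m)$, which proves \eqref{EqTrap}.

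For large $s$ we have $\PP(X_s\in V_m)>0$. Indeed the bounce rate is bounded on bounded time intervals, so the process follows any given broken line closely with positive probability. Together with \eqref{EqTrap}, this proves part 2.

\medskip
\emph{The process finds a stable minimum.} Let $\Omega$ be the random set of accumulation points of $X_t$ as $t\to\infty$. We use the following consequence of L\'evy's zero--one law. Suppose that, from a set $A$ at any late time, the probability of visiting a compact set $A'$ later on is bounded below. Then, almost surely, if $A$ is visited at arbitrarily late times, $\Omega$ meets $A'$.

Almost surely, the following three properties hold for the countably many wells whose level is a critical value or an integer.
\begin{itemize}
\item[(i)] $\Omega$ is not empty. This follows from Lemma \ref{LemTight}.
\item[(ii)] If $\Omega$ meets a well, it contains a local minimum of that well. This follows from Lemma \ref{LemDesc}, with $\alpha\to0$.
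\item[(iii)] Let $W$ be a well of level $h$, and $E=h-\min_WU$. If $\int^\infty\beta_t^{1/2}e^{-E\beta_t}dt=\infty$ and $\Omega$ contains a minimizer of $U$ in $W$, then $\Omega$ meets every well adjacent to $W$. This follows from \eqref{EqLow}, with $t$ chosen so that $I=a$.
\end{itemize}

Suppose that these properties hold and that $\Omega$ contains no stable minimum. By (i) and (ii), some local minimum is in $\Omega$, while the global minima are not. Let $h$ be the lowest level such that a component of $\{U\leq h\}$ contains both a local minimum in $\Omega$ and one outside $\Omega$. It is a critical value. By its minimality, each well of level $h$ has either all or none of its local minima in $\Omega$.

Following a chain of adjacent wells, we find two adjacent wells $W$ and $W'$ of level $h$, such that all the local minima of $W$ are in $\Omega$ and none of those of $W'$ is. Let $m$ minimize $U$ in $W$. Then $m$ is not stable and $E(m)\geq h-U(m)$, so the integral in (iii) diverges. By (iii) and (ii), $\Omega$ contains a local minimum of $W'$, a contradiction. Hence $\Omega$ almost surely contains a stable minimum.

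\medskip
\emph{Conclusion.} Given $\delta,\alpha>0$, choose a finite set of stable minima that $\Omega$ meets with probability at least $1-\alpha$. Choose $s$ such that, for these minima, the supremum in \eqref{EqTrap} is at most $\alpha$ from time $s$ on. Apply the strong Markov property at the first visit after $s$ to one of the corresponding sets $V_m$. For large $t$, the probability that $X_t$ is at distance more than $\delta$ from the stable minima is then at most $3\alpha$. This proves part 1, and part 3 follows from parts 1 and 2.
\end{proof}

\section{Degenerate potentials}\label{SecGen}

We no longer suppose that $U$ is a Morse function, and we use only Section \ref{SecEst}.

\begin{proof}[Proof of Theorem \ref{ThmGen}]
Suppose the integral diverges for some $E>E^*$, and let $0<\eta<E-E^*$. Let $t_k$ and $\ell_k$ be the left end and the length of the interval $\{t:k\leq\beta_t<k+1\}$. Then $\sum_k\ell_ke^{-kE}=\infty$, so $\ell_k\geq e^{k(E^*+\eta)}$ for infinitely many $k$. We let $k\to\infty$ along these values.

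Fix $\alpha,\delta>0$. By Lemma \ref{LemTight} there is $u_0$ such that $\PP(U(X_t)>u_0)\leq\alpha$ for all $t$. Let $h=u_0+E^*+\eta+2$. By \eqref{EqConf2}, a process that is in $\{U\leq u_0\}$ at time $t_k$ stays below the level $h$ for a time $e^{k(E^*+\eta)}$, with probability $1-o(1)$. Apply the second part of Proposition \ref{PropRelax} with
\[
G=\{U<\min U+\delta\}\cup\{U>h\},\qquad G_0=\operatorname{argmin}U,\qquad\Delta=E^*+\eta/2 .
\]
Within the same time, the process visits $\{U\leq\min U+\delta\}$ with probability $1-o(1)$. Using \eqref{EqConf1} from that visit on, we get $\limsup_t\PP(U(X_t)>\min U+2\delta)\leq\alpha$.

Suppose now that the integral converges for some $E<E^*$. Then $E>0$, and there are $x$ and $h$ with
\[
U(x)+E<h<\inf_{m\in\operatorname{argmin}U}H(x,m).
\]
The well $W$ of level $h$ that contains $x$ satisfies $\inf_WU>\min U$. Apply \eqref{EqConf2} with $u=h-E$ and $J=[s,\infty)$. For large $s$, a process that is close to $x$ at time $s$ stays in $W$ forever with probability at least $1/2$. Since $X_s$ is close to $x$ with positive probability, the convergence fails.
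\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRate}]
The first bound follows by iterating the first part of Proposition \ref{PropRelax}.

To see that it is optimal, let $0<E<E_\sharp$ and let $m$ be a global minimum. Choose $x$ and $h$ with $U(x)+E<h<H(x,m)$. The points $x$ and $m$ lie in different wells of level $h$. By \eqref{EqConf2}, the processes started from them stay in their respective wells for a time $e^{E/\eps}$, with probability tending to $1$. At that time, the total variation distance between their laws tends to $1$.

Finally, let $\eps_t=\theta/\ln t$ with $\theta>E_\sharp$. On $[e^{-\theta}t,t]$ the schedule is of order $k=(\ln t)/\theta-1$. By Proposition \ref{PropRelax} and \eqref{EqComp}, for large $t$ the law of $Z_t$ is within $\exp(-t^c)$ of a law that lies between $C^{-1}\nu_{\beta_t}$ and $C\nu_{\beta_t}$. It remains to note that $\nu_\beta(U>\min U+\delta)=e^{-\beta(\delta+o(1))}$.
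\end{proof}

\noindent\textbf{Remark:} The proof of \eqref{EqUp} does not use the non-degeneracy of the minima, provided $I$ is replaced by $\int_s^t\kappa(\beta_v)dv$. Consider a non-global well of depth $E^*$ with a single non-degenerate gate, and whose only other critical points form a flat bottom with non-empty interior. Then $\kappa(\beta)$ is of order $\beta^{-(d-1)/2}e^{-\beta E^*}$. For $d\geq4$ and $\eps_t=E^*/\ln t$, the integral $\int^\infty\kappa(\beta_t)dt$ is finite, so the process is trapped with positive probability. For a Morse potential with finitely many minima and the same critical depth, this schedule succeeds. Some non-degeneracy is therefore necessary in Theorem \ref{ThmNS}. The same change of behaviour in dimension four is found for diffusions in \cite{WZ}.

\end{document}
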